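\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\g}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^{n+1}}
\newcommand{\Hn}{\mathbb H^{n+1}}
\newcommand{\Sn}{\mathbb S^{n+1}}
\newcommand{\OO}{\mathcal O}
\newcommand{\e}{\varepsilon}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title[Symmetry and symmetry breaking]
{Symmetry and symmetry breaking for immersed hypersurfaces of constant higher order mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Al\'\i as, de Lira and Malacarne studied the symmetries that a compact embedded hypersurface with constant $r$-mean curvature, $r\geq2$, inherits from a convex boundary lying in a hyperplane. We remove the embeddedness assumption and determine how much convexity is needed. Every such \emph{immersed} hypersurface, of any topology, inherits the mirror symmetries of its boundary when the boundary is convex in Euclidean space or in an open hemisphere, or horoconvex in hyperbolic space. The corresponding bounds for the principal curvatures of the boundary are optimal. In particular, strict convexity does not suffice in hyperbolic space, even for embedded convex discs. For $r=n$ in Euclidean space, the symmetries which are not products of reflections are inherited too.
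\end{abstract}

\maketitle

\section{Introduction}
Must a compact hypersurface of constant mean curvature be as symmetric as its boundary? When the hypersurface is embedded and the boundary lies in a hyperplane, the reflection method of Alexandrov \cite{Al} gives positive answers, under assumptions on the way the hypersurface meets that hyperplane \cite{Ko,BEMR}. For immersions the answer is negative, since Kapouleas \cite{Ka} found surfaces of high genus spanning a circle. Immersed discs spanning a circle have only recently been shown to be umbilical, by Espinar \cite{Es} and by Maximo and Nunes \cite{MN}.

The higher order mean curvatures $H_r$, $2\leq r\leq n$, are more rigid. Let $M^n$ be a compact hypersurface with nonzero constant $H_r$ whose boundary $\Sigma$ lies in a totally geodesic hyperplane $P$. Building on \cite{Ro,AM}, Al\'\i as, de Lira and Malacarne \cite[Theorems 7.1, 10.1 and 11.1]{ALM} state that an \emph{embedded} $M$ has the symmetries of $\Sigma$ in the following cases. In $\Rn$ and $\Hn$, the boundary is strictly convex. In $\Sn$, the boundary is convex, $M$ lies in an open hemisphere $\OO$, and $\Sigma$ encloses a focal point of $P\cap\partial\OO$. The proofs are by reflection, so they concern the \emph{mirrors} of $\Sigma$, that is, the hyperplanes orthogonal to $P$ whose reflection preserves $\Sigma$.

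For closed hypersurfaces, embeddedness has lately been dispensed with. Yau, You and Zhang \cite{YYZ} proved that a closed immersed hypersurface of $\Rn$ with constant scalar curvature is round, by showing that it bounds an immersed domain; see also Li \cite{Li}. For immersed hypersurfaces with boundary, Ma, Qian, Wu and Zhang \cite{MQWZ} obtain invariance under connected groups, but they assume that the contact angle is invariant. We impose nothing on the angle, and ask:

\begin{quote}\itshape
Does the symmetry theorem hold for immersions, and how convex must the boundary be?
\end{quote}

Our main result is the following (Theorems \ref{symR}, \ref{symH} and \ref{symS}):

\begin{quote}\itshape
Let $M^n$ be a compact connected orientable immersed hypersurface with boundary $\Sigma\subset P$ and nonzero constant $H_r$, $2\leq r\leq n$. Assume either that $M$ lies in $\Rn$ or in an open hemisphere and $\Sigma$ is convex, or that $M$ lies in $\Hn$ and $\Sigma$ is horoconvex. Then $M$ inherits the reflection in every mirror of $\Sigma$.
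\end{quote}

Thus embeddedness, strictness of the convexity and the focal point condition are all unnecessary. By Kapouleas' examples, $r\geq2$ is necessary. In terms of the principal curvatures $\tau_i$ of $\Sigma\subset P$, convexity means $\tau_i\geq0$ and horoconvexity means $\tau_i\geq1$. The constant $1$ cannot be lowered (Theorem \ref{exH}):

\begin{quote}\itshape
For all $n\geq2$, $1\leq r\leq n$ and $\delta>0$, there is an embedded strictly convex disc in $\Hn$ with constant $H_r$, whose boundary $\Sigma\subset P$ satisfies $|\tau_i-1|<\delta$ and has a mirror in which the disc is not symmetric.
\end{quote}

Hence \cite[Theorem 10.1]{ALM} is false if strict convexity has its usual meaning $\tau_i>0$, and our theorem supplies a correct hypothesis. The conclusion of \cite{ALM} about round boundaries is not affected. In the other two geometries convexity is automatic when $r=n$, and otherwise it cannot be relaxed (Theorems \ref{exR} and \ref{exS}):

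\begin{quote}\itshape
For $2\leq r\leq n-1$ and $\delta>0$, symmetry fails for some embedded hypersurface of $\Rn$, and for some embedded hypersurface of an open hemisphere, with $\tau_i\geq-\delta H_r^{1/r}$.
\end{quote}

In Euclidean space we can say more (Theorems \ref{emb} and \ref{gauss}):

\begin{quote}\itshape
If $\Sigma$ is convex and has $n$ independent mirrors, then $M$ is embedded. If $r=n$, then for any $\Sigma$ the hypersurface is embedded and invariant under every isometry which preserves $\Sigma$ and the sides of $P$.
\end{quote}

We do not decide whether these two conclusions hold for every convex $\Sigma$ when $r<n$.

The proof of the main result has two steps. In Section \ref{filling} we fill $M$, together with the domain $D$ bounded by $\Sigma$ in $P$, by an immersed manifold with corners. Here we follow \cite{YYZ}. In Section \ref{reflection} we develop a reflection principle inside that manifold. It allows $M$ to cross $P$, and it does not require the moving half-spaces to be nested, which is what removes the focal point condition. The last three sections treat the three geometries in turn.

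\section{Preliminaries}
Let $\overline M$ be $\Rn$, $\Hn$ or $\Sn$, with $n\geq2$. All hypersurfaces are smooth up to the boundary. A \emph{hyperplane} is a complete totally geodesic hypersurface, and it bounds two closed \emph{half-spaces}. We write $\OO$ for $\Rn$, for $\Hn$, or for a fixed open hemisphere of $\Sn$. By the Klein model or by central projection, $\OO$ is a convex open subset of $\Rn$ whose geodesics are straight. We call this the \emph{affine model}. In it, the second fundamental form of a hypersurface is a positive multiple of the Euclidean one.

Given a unit normal $N$, let $A=-\overline\nabla N$, and let $S_r=\binom nrH_r$ be the $r$-th elementary symmetric function of the eigenvalues of $A$. The Newton transformations are $T_0=I$ and $T_r=S_rI-AT_{r-1}$, and $T_{r-1}$ is the derivative of $S_r$ with respect to $A$. The G\aa rding cone $\Gamma_r$ is the component of $\{S_r>0\}$ containing the positive definite operators. It is convex, and $T_1,\dots,T_{r-1}$ are positive definite on it \cite{CNS}. Note that $T_1>0$ means that the second fundamental form has positive trace on every tangent $(n-1)$-plane. In that case at least two principal curvatures are positive.

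\begin{lemma}\label{tangency}
In local coordinates $(y,y_{n+1})$ of $\overline M$, let the graphs of $u$ and $\tilde u$, oriented upwards, have $A\in\Gamma_r$ and the same constant $H_r$. Suppose that $w=\tilde u-u$ and $Dw$ vanish at $0$.
\begin{itemize}
\item[(a)] If $w\geq0$ on a ball or half-ball centered at $0$, then $w$ vanishes there near $0$.
\item[(b)] Let $y_1\mapsto-y_1$ be an isometry, let $u$ be defined on a half-ball $\{y_n\geq0\}$, and let $\tilde u(y)=u(-y_1,y_2,\dots,y_n)$. If $w\geq0$ for $y_1\geq0$, then either $w$ vanishes near $0$ or $w_{1n}(0)>0$.
\end{itemize}
\end{lemma}
\begin{proof}
Integrating the linearized operator along $(1-s)u+s\tilde u$ gives an equation $a^{ij}w_{ij}+b^iw_i+cw=0$ with smooth coefficients. It is elliptic near $0$ because $\Gamma_r$ is convex. The strong maximum principle and the Hopf lemma give (a).

In (b), the reflection exchanges $s$ and $1-s$, so $a^{1n}$ is odd in $y_1$ and vanishes on the edge $y_1=y_n=0$. Under this condition, Serrin's corner lemma (\cite{Se}, \cite[Lemma S]{GNN}) says that a solution which is positive in the open quarter ball cannot vanish at $0$ together with its first and second derivatives. So $D^2w(0)\neq0$ unless $w$ vanishes near $0$. The quadratic Taylor polynomial of $w$ is odd in $y_1$ and nonnegative for $y_1,y_n\geq0$. It is therefore a positive multiple of $y_1y_n$.
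\end{proof}

The next observation is taken from \cite{YYZ}.

\begin{lemma}\label{cover}
Let a hypersurface $Y$ divide a simply connected manifold $B$ into closed sides $B'$ and $B''$, with $B''$ nonempty and connected. Let $F:V\to B$ be a proper immersion of codimension zero which maps $\partial V$ diffeomorphically onto $Y$ and a neighborhood of $\partial V$ into $B'$. Then $V$ is the disjoint union of one copy of $B'$ and some copies of $B$.
\end{lemma}
\begin{proof}
Attaching $B''$ to $V$ along $Y$ produces a proper local homeomorphism to $B$, hence a trivial covering. The attached piece is connected, so it lies in one sheet.
\end{proof}

\section{The configuration along the boundary}\label{configuration}
Let $P$ be a hyperplane, and let $\Sigma^{n-1}\subset P\cap\OO$ be closed, connected and embedded. It bounds a compact domain $D\subset P\cap\OO$. Let $\eta$ be its inner unit normal in $P$, with shape operator $A_\Sigma$ and principal curvatures $\tau_i$. We call $\Sigma$ convex when $D$ is geodesically convex.

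By an \emph{$H_r$-hypersurface with boundary $\Sigma$} we mean an immersion $\psi:M^n\to\OO$ of a compact connected orientable manifold, with $H_r$ a nonzero constant, which maps $\partial M$ diffeomorphically onto $\Sigma$. It \emph{inherits} an isometry $\sigma$ if $\sigma\circ\psi=\psi\circ\iota$ for some isometry $\iota$ of $M$. Until the end of Section \ref{reflection} we fix such a hypersurface, with $2\leq r\leq n$. The following lemma is essentially contained in \cite{ALM}.

\begin{lemma}\label{boundary}
For a suitable choice of $N$, we have $A\in\Gamma_r$ on $M$ and $\g N\eta>0$ on $\partial M$. In particular $M$ is transverse to $P$ along $\partial M$.
\end{lemma}
\begin{proof}
In the affine model let $P=\{x_{n+1}=0\}$. As $\psi(M)\not\subset P$, for small $\e>0$ one of the functions $\pm x_{n+1}+\e|x|^2$ has an interior maximum on $M$. There $A$ is definite, and we choose $N$ to make it positive. Then $H_r>0$, and $A\in\Gamma_r$ everywhere by connectedness. For $v$ tangent to $\Sigma$,
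\begin{equation}\label{meusnier}
\g{Av}v=\g{A_\Sigma v}v\g N\eta .
\end{equation}
Since $T_1>0$, taking traces gives $(\sum\tau_i)\g N\eta>0$. Neither factor vanishes, and the first is positive where $\Sigma$ touches an enclosing Euclidean sphere.
\end{proof}

\section{Filling by an immersed domain}\label{filling}
A \emph{filling} of a closed immersed hypersurface $\varphi:X\to\R^m$ with unit normal $N$ is an immersion $F:V^m\to\R^m$ of a compact manifold such that $\partial V=X$, $F|_X=\varphi$, and $N$ points inwards. For $\OO=\Rn$, Proposition \ref{closed} below is due to Yau, You and Zhang \cite{YYZ}, whose slicing method goes back to Gromov \cite{Gr}. We give their argument in a form which works in the affine model.

\begin{lemma}\label{persist}
Let $\varphi_t:X\to\R^m$, $a\leq t\leq b$, be a smooth family of closed immersed hypersurfaces with normals $N_t$. Suppose that whenever $\varphi_t(p)=\varphi_t(q)$ and $N_t(p)=-N_t(q)$, the sum of the second fundamental forms at $p$ and $q$ is not negative semidefinite. Then any filling of $\varphi_a$ extends to a piecewise smooth family of fillings $F_t:V\to\R^m$ of the $\varphi_t$.
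\end{lemma}
\begin{proof}
We claim that all fillings of all the $\varphi_t$, with their flat metrics, contain an embedded normal collar of a fixed width $\delta$. Otherwise there are fillings whose maximal widths $\delta_j$ tend to zero. Focal distances are bounded below, so for large $j$ two distinct normal segments of length $\delta_j$ end at the same point of the filling. There two sheets of the parallel hypersurface touch, and the collars behind them are disjoint. Hence their normals are opposite, and the sum of their second fundamental forms is negative semidefinite. A subsequential limit contradicts the hypothesis.

Fix a cutoff $\chi$ supported in $[0,\delta)$ with $\chi(0)=1$. Given $F_t$, modify it on the collar by
\[
F_{t'}(p,s)=F_t(p,s)+\chi(s)\bigl(\varphi_{t'}(p)-\varphi_t(p)\bigr).
\]
This fills $\varphi_{t'}$ when $|t'-t|$ is less than a constant independent of $t$ and $F_t$. Finitely many steps reach $b$.
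\end{proof}

\begin{proposition}\label{closed}
A closed immersed hypersurface $X\to\OO$ with $T_1>0$ has a filling with image in $\OO$.
\end{proposition}
\begin{proof}
Work in the affine model. By Lemma \ref{persist} with $m=n+1$, it suffices to fill a $C^2$-small perturbation of $X$. So we may assume that $h=x_{n+1}$ is a Morse function on $X$ with distinct critical values. We may also assume that no critical point is a double point: the other sheets meet its level in a null set, which a small local horizontal displacement avoids.

The second fundamental form of a regular slice $X\cap\{h=t\}$ is a positive multiple of the restriction of that of $X$. It thus has positive trace for the metric of $\OO$. By Lemma \ref{persist} with $m=n$, fillings of the slices can be continued through any compact interval of regular values, and $(x,t)\mapsto(F_t(x),t)$ fills the corresponding slab.

Let $c$ be a critical value. Take a box $B\times[c-\e,c+\e]$ around the critical point in which $X$ is a single graph $h=c+f(x)$, where $B$ is a ball in Morse coordinates and $f=-|x'|^2+|x''|^2$. Let $\chi$ vanish near the center of $B$ and equal $1$ near $\partial B$. Replace the graph by
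\[
f(x)+\e=\chi(x)(h-c+\e).
\]
For small $\e$ the new slices are all regular and have no double points in $B$, and the lowest one is unchanged. So Lemma \ref{persist} continues a given filling of the lowest slice through the modified slab.

In the box, the outer side of the modified hypersurface is the product of an interval and its lowest slice. If $N$ points up, that slice is the star-shaped set $\{f\geq-\e\}$. If $N$ points down, it is $\{f\leq-\e\}\simeq\mathbb S^{k-1}$, where $k\geq2$ is the number of positive principal curvatures. In both cases it is nonempty and connected. By Lemma \ref{cover}, the filling over the box consists of full copies of the box and one copy of the inner side. Replacing this last piece by the inner side of the original graph, which agrees with it near $\partial B$, fills the original slab.

Start with the empty filling below $X$ and stack the slabs. Above $X$ the filling is empty again, because no closed $n$-manifold immerses in $\R^n$. Pulling back the smooth structure, we obtain a filling of $X$. Linear functions have no interior maxima on it, so its image lies in the convex hull of $X$, and hence in $\OO$.
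\end{proof}

\begin{proposition}\label{corner}
There are a compact connected manifold with corners $W^{n+1}$, with two faces $M$ and $D$ meeting along $\partial M=\Sigma$, and an immersion $F:W\to\OO$ extending $\psi$ and the inclusion of $D$. The normal $N$ points into $W$, and the interior angle along $\partial M$ lies in $(0,\pi)$.
\end{proposition}
\begin{proof}
By Lemma \ref{boundary}, a collar of $\partial M$ is embedded on one side of $P$, say $x_{n+1}\geq0$. It is the lateral face of a thin region $G\cong D\times[0,1]$ with base $D$, and $N$ points into $G$. Cut $G$ by the strictly convex paraboloid $P'=\{x_{n+1}=\e(1+|x'|^2)\}$, where $x'=(x_1,\dots,x_n)$ and $\e$ is small. We round off the edge of the part above $P'$.

Let $d_1,d_2$ be the signed distances in $\OO$ to the collar and to $P'$, negative in that part, and let $f_i=d_i+Kd_i^2$. For large $K$, both Hessians have positive trace on every $(n-1)$-plane near the edge. Let $\mu$ be smooth and convex, with $\mu(s)=|s|$ outside a very small interval, and set
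\[
f=\tfrac12\bigl(f_1+f_2+\mu(f_1-f_2)\bigr).
\]
With $\alpha=(1+\mu')/2\in[0,1]$ we have
\[
df=\alpha\,df_1+(1-\alpha)df_2\neq0,\qquad
\overline\nabla^2f\geq\alpha\overline\nabla^2f_1+(1-\alpha)\overline\nabla^2f_2 .
\]
So $\{f=0\}$ joins $M$ to $P'$ with $T_1>0$. Fill the resulting closed hypersurface by Proposition \ref{closed}, and attach to the filling the part of $G$ that was cut off.
\end{proof}

\section{A reflection principle}\label{reflection}
Extend $F$ to a local isometry on an open manifold $\widehat W\supset W$. We identify small balls of $\widehat W$ with their images. For a half-space $E_t$, let $Q_t=\partial E_t$, let $m$ be the unit normal of $Q_t$ pointing out of $E_t$, and let $\sigma_t$ be the reflection in $Q_t$. Let $\pi_t$ be the map equal to $\sigma_t$ on $E_t$ and to the identity elsewhere.

\begin{definition}
A continuous family of half-spaces $E_t$, $0\leq t\leq1$, is \emph{admissible} if, for some $t_0\in[0,1)$,
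\begin{itemize}
\item[(i)] $E_0\cap F(W)=\emptyset$;
\item[(ii)] $E_t\cap D=\emptyset$ and $\sigma_t(D)\cap F(W)=\emptyset$ for $t\leq t_0$;
\item[(iii)] $Q_t\perp P$ and $\sigma_t(D\cap E_t)\subset D$ for $t\geq t_0$;
\item[(iv)] $\sigma_t(\Sigma)\neq\Sigma$ for $t<1$.
\end{itemize}
A \emph{fold} at time $t$ is a continuous map $\rho:W\to W$ which maps the face $D$ to itself by $\pi_t$, and such that every $x\in W$ satisfies
\begin{equation}\label{fold}
F(\rho(x))=\sigma_t(F(x)),\qquad\text{or}\qquad \rho(x)=x\ \text{ and }\ F(x)\notin\inte E_t .
\end{equation}
\end{definition}

When $t_0=0$, (ii) follows from (i). Given an admissible family and a fold, put
\[
V=\{x:\rho(x)=x,\ F(x)\notin E_t\},\qquad Z=\overline V\setminus V,\qquad U=W\setminus\overline V.
\]
The alternatives in \eqref{fold} are closed conditions, and they exclude each other off $F^{-1}(Q_t)$. So $V$ is open, $F\rho=\sigma_tF$ on $U\cup Z$, and $Z$ consists of fixed points lying over $Q_t$. In particular $\rho$ is locally an isometric embedding on $U$. Since the angle of $W$ along $\partial M$ is less than $\pi$,
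\begin{equation}\label{wedge}
x\in U,\quad\rho(x)\in\partial M\quad\Longrightarrow\quad x\in\partial M .
\end{equation}

\begin{lemma}\label{crease}
Near each $z\in Z$ we have $\rho=\pi_t$ and $\overline V=W\setminus\inte E_t$. If $z\in M$, then $\g Nm\geq0$ at $z$. Moreover $D\cap U\subset\inte E_t$.
\end{lemma}
\begin{proof}
If $z\in D$, then $t>t_0$ and $m$ is tangent to $P$. If $z\in M$ and $\g Nm<0$, the geodesic from $z$ with direction $-m$ would start in $W\cap E_t$, and its reflection would leave $W$. This is impossible. So near $z$ either $W$ is the region on the $m$-side of a graph over part of $Q_t$, or $m$ is tangent to all the faces through $z$. In both cases $z$ has arbitrarily small neighborhoods in which $W\setminus E_t$ is connected and dense in $W\setminus\inte E_t$. This connected set meets $V$, so it lies in $V$. This proves the first two assertions.

Finally, $D\setminus E_t\subset V$. A point of $D\cap Q_t$ is a limit of points $y\in D\setminus Q_t$, and hence of the points $\pi_t(y)\in V$.
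\end{proof}

Call $p\in\inte M\setminus V$ a \emph{contact point} if $\rho(p)\in M$ and $d\sigma_t(N(p))=N(\rho(p))$.

\begin{lemma}\label{contact}
If a fold has a contact point, then $M$ inherits $\sigma_t$.
\end{lemma}
\begin{proof}
The set $C$ of contact points is closed in $\inte M$, and $\rho(C)\subset\inte M$ by \eqref{wedge}. Let $\mathcal R$ consist of the pairs $(p,\rho(p))$ and $(\rho(p),p)$ with $p\in C$. Apply Lemma \ref{tangency}(a), on a ball if $p\in U$ and on a half-ball if $p\in Z$. It shows that near each of its points $\mathcal R$ is the graph of a local isometry $\psi^{-1}\sigma_t\psi$ of $M$.

As $\rho(D)\subset D$, the closure of $\mathcal R$ in $M\times M$ adds only pairs in $\partial M\times\partial M$. So the first projection $\mathcal R\to\inte M$ is proper, hence a covering. If $p_j\to p\in\partial M$, all points paired with $p_j$ converge to the unique point of $\partial M$ over $\sigma_t\psi(p)$, and near that point $\psi$ is injective. The covering therefore has one sheet, and $\overline{\mathcal R}$ is the graph of the required isometry.
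\end{proof}

\begin{lemma}\label{continuation}
An admissible family has a fold at every time.
\end{lemma}
\begin{proof}
The identity is a fold at time $0$. By Lemma \ref{crease}, folds are $1$-Lipschitz for the length metric of $W$. By the Arzel\`a--Ascoli theorem, the set of times with a fold is closed. It remains to perturb a fold $\rho$ at a time $t<1$ to nearby times $t'$. By (iv) and Lemma \ref{contact}, $\rho$ has no contact points.

Let $\mathcal N$ be a small neighborhood of $\overline V$ in $W$. By Lemma \ref{crease}, $F$ maps the frontier of $\mathcal N$, and also $D\setminus\mathcal N$, into $\inte E_t$. So the map equal to $\pi_{t'}F$ on $\mathcal N$ and to $\sigma_{t'}F$ elsewhere is continuous, and it is uniformly close to $F\rho$. It has a unique continuous lift $\rho':W\to\widehat W$ close to $\rho$. This lift satisfies \eqref{fold} at time $t'$ and equals $\pi_{t'}$ on $D$. We must show that $\rho'(W)\subset W$. By compactness it is enough to do so near each $x\in W$, for $t'$ sufficiently close to $t$.

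If $\rho(x)\in\inte W$, this is clear. If $\rho(x)\in D$ and $x\notin V$, then $t>t_0$ by (ii), so $\sigma_{t'}$ preserves the signed distance to $P$. This settles the case $\rho(x)\in\inte D$. Points of $V$ are fixed by $\rho'$ locally, so only the points $x\in U\cup Z$ with $\rho(x)\in M$ are left.

\smallskip\noindent\textbf{Case 1:} $x\in U$. Then $x\in\partial W$. If $\rho(x)\in\inte M$, then $x\notin D$, and $x$ would be a contact point. So $\rho(x)\in\partial M$, and $x\in\partial M\cap\inte E_t$ by \eqref{wedge} and Lemma \ref{crease}. Take normal coordinates at $\rho(x)$ with $P=\{y_n=0\}$ and $\partial_{n+1}=\eta$, in which
\begin{equation}\label{chart}
W=\{y_n\geq0,\ y_{n+1}\geq u(y)\}.
\end{equation}
By (iii), $\sigma_t$ takes $\eta(x)$ to $\eta(\rho(x))$. So the image under $\rho'$ of a neighborhood of $x$ has the same form, with a function $u+w^{t'}$ in place of $u$. We have $w^t\geq0$ and $w^t(0)=0$. As there are no contact points, Lemma \ref{tangency}(a) gives $\partial_nw^t(0)>0$. Hence $\partial_nw^{t'}>0$ on a fixed neighborhood of $0$. By (iii), $w^{t'}\geq0$ on $\{y_n=0\}$. Thus $w^{t'}\geq0$ near $0$, as required.

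\smallskip\noindent\textbf{Case 2:} $x\in Z\cap M$ and $\g Nm>0$. For $y\in W\cap E_{t'}$ near $x$, the short geodesic from $y$ to $\sigma_{t'}(y)$ has direction close to $m$. So it stays on the inner side of $M$. If $x\in\partial M$, the side of $P$ is preserved as well.

\smallskip\noindent\textbf{Case 3:} $x\in Z\cap M$ and $\g Nm=0$. As $x$ is not a contact point, $x\in\partial M$, and $m$ is tangent to $\Sigma$. Choose coordinates \eqref{chart} with $E_t=\{y_1\leq0\}$. Move them by an isometry close to the identity which preserves $P$, so that $E_{t'}=\{y_1\leq0\}$. Let $u^{t'}$ describe $W$ in the new coordinates, and put
\[
w^{t'}(y)=u^{t'}(-y_1,y_2,\dots,y_n)-u^{t'}(y).
\]
Lemma \ref{tangency}(b) gives $\partial_1\partial_nw^t(0)>0$, so $\partial_1\partial_nw^{t'}>0$ on a fixed neighborhood of $0$. Also $w^{t'}=0$ on $\{y_1=0\}$, and $w^{t'}\geq0$ on $\{y_n=0,\ y_1\geq0\}$ by (iii). Integrating in $y_1$ and $y_n$ gives $w^{t'}\geq0$ for $y_1,y_n\geq0$, as required.
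\end{proof}

\begin{proposition}\label{principle}
Let $Q$ be a mirror of $\Sigma$. If each half-space bounded by $Q$ is the final member of an admissible family, then $M$ inherits the reflection $\sigma$ in $Q$.
\end{proposition}
\begin{proof}
Let $\rho$ and $\tilde\rho$ be folds for the two half-spaces, and take $p\in\Sigma$ in the interior of the first. Near $p$ and near $\sigma(p)$ respectively, $\rho$ and $\tilde\rho$ are lifts of $\sigma$ which exchange these two points. They are therefore locally inverse to each other. So $\rho$ maps a neighborhood of $p$ in $M$ onto one of $\sigma(p)$, respecting $N$, and Lemma \ref{contact} applies.
\end{proof}

\begin{corollary}\label{monotone}
If an admissible family is increasing, then $\g Nm>0$ on $\inte M\cap\psi^{-1}(Q_t)$ for all $t<1$.
\end{corollary}
\begin{proof}
Consider only the folds which fix every point outside $F^{-1}(\inte E_t)$. For them $Z=F^{-1}(Q_t)$, since a point over $Q_t$ is a limit of points $\rho(y)\in V$ with $F(y)\notin Q_t$. This class is preserved by limits from the left and by the perturbation above for $t'>t$. So such folds exist at all times. Now use Lemma \ref{crease} and the absence of contact points.
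\end{proof}

\section{Symmetry in Euclidean space}
In $\Rn$, convexity is needed only in the direction of the reflection.

\begin{theorem}\label{symR}
Let $\psi:M^n\to\Rn$ be an $H_r$-hypersurface with boundary $\Sigma$, $2\leq r\leq n$, and let $Q$ be a mirror of $\Sigma$. If every line orthogonal to $Q$ meets $D$ in a connected set, in particular if $\Sigma$ is convex, then $M$ inherits the reflection in $Q$.
\end{theorem}
\begin{proof}
Let $Q=\{x_1=0\}$. The chords of $D$ orthogonal to $Q$ are centered on $Q$, and a compact set has no two parallel mirrors. So for large $L$ both families $E_t=\{\pm x_1\geq(1-t)L\}$ are admissible, with $t_0=0$. Apply Proposition \ref{principle}.
\end{proof}

The next result applies, for instance, to every ellipsoid.

\begin{theorem}\label{emb}
If, in addition, $\Sigma$ is convex and has $n$ mirrors with linearly independent normals, then $\psi$ is an embedding and $\psi(\inte M)$ lies strictly on one side of $P$.
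\end{theorem}
\begin{proof}
Put the origin at the centroid of $D$. The mirrors, with normals $m_i$, meet in the line $\Lambda$ through $0$ orthogonal to $P$. The field $Y=-\sum\g x{m_i}m_i$ is parallel to $P$, and $\g YN\geq0$ on $M$ by Corollary \ref{monotone}. So its forward flow lifts to $W$. It converges exponentially to a retraction of $W$ onto $W\cap F^{-1}(\Lambda)$. This set is thus connected, and so $F$ maps it injectively onto a segment of $\Lambda$.

Two points of $W$ with the same image have the same limit, and they coincide by uniqueness of path lifting. Hence $F$ is injective. The origin is then an endpoint of the segment, and the flow preserves heights, so $F(W)$ lies on one side of $P$. Finally, $F(W)\cap P$ contracts to the origin and contains $D$ as an open and closed subset, so it equals $D$.
\end{proof}

For $r=n$, mixed volumes reach the symmetries that reflections miss. The argument is modelled on uniqueness in the Minkowski problem; compare the Urysohn problems with inclusion constraints in \cite{Ku}.

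\begin{theorem}\label{gauss}
An $H_n$-hypersurface of $\Rn$ with arbitrary boundary $\Sigma\subset P$ is embedded, and is invariant under every isometry $g$ which preserves $\Sigma$ and each side of $P$.
\end{theorem}
\begin{proof}
Here $A>0$, so $W$ is flat and locally convex. Shortest paths in $W$ are then straight, so $F$ is an embedding onto a convex body $K$ with facet $D$. Put the origin in $P$ and let $L=g(K)$. Write $h_K,h_L,h_D$ for the support functions, and let $G\subset\mathbb S^n$ be the set of outer normals of $\inte M$.

Outside $G$ we have $h_K=h_D\leq h_L$. Since $K$ and $L$ have equal mean widths, $\int_Gh_L\leq\int_Gh_K$. Both support functions vanish at the outer normal of $D$, and the Gauss map of $M$ has Jacobian $H_n$. So the mixed volume satisfies
\[
V(K,\dots,K,L)=\frac1{(n+1)H_n}\int_Gh_L\leq\frac1{(n+1)H_n}\int_Gh_K=\mathrm{vol}(K).
\]
Minkowski's inequality \cite[Theorem 7.2.1]{Sch} states that $V(K,\dots,K,L)^{n+1}\geq\mathrm{vol}(K)^n\mathrm{vol}(L)$, with equality only for homothetic bodies. As the volumes agree, $L$ is a translate of $K$. They share the facet $D$, so $L=K$.
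\end{proof}

By \eqref{meusnier}, $\tau_i>0$ is automatic when $r=n$. For smaller $r$ we break the symmetry by bifurcating from a cylinder, in the manner of Crandall and Rabinowitz \cite{CR}, and bending the result into a ring.

\begin{theorem}\label{exR}
Let $2\leq r\leq n-1$ and $\delta>0$. There is an embedded $H_r$-hypersurface of $\Rn$, with $H_r>0$ and $\tau_i\geq-\delta H_r^{1/r}$, which is not symmetric in some mirror of its boundary.
\end{theorem}
\begin{proof}
For $x$ in a fixed ball of $\R^n$ and $\zeta\in\R$, the map
\[
\Phi_\e(x,\zeta)=\bigl((\e^{-1}+x_1)e^{i\e\zeta},x_2,\dots,x_n\bigr)\in\mathbb C\times\R^{n-1}
\]
induces the metric $g_\e=|dx|^2+(1+\e x_1)^2d\zeta^2$, which is smooth in $\e$ also at $\e=0$. Let $B=\{\omega\in\mathbb S^{n-1}:\omega_n\geq-1/2\}$. Consider the functions $u(\omega,z)$ of class $C^{2,\alpha}$ which vanish for $\omega\in\partial B$ and are even and $2\pi$-periodic in $z$. Let $\Psi(u,\ell,\e)=\binom{n-1}r-S_r$, where $S_r$ is computed in the metric $g_\e$, with the inner normal, for the hypersurface
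\[
(\omega,z)\longmapsto\bigl(\tfrac12e_n+(1+u)\omega,\ \ell z\bigr).
\]
Then $\Psi(0,\ell,0)=0$, and the derivative in $u$ there is the elliptic operator
\[
L_\ell=\binom{n-2}{r-1}(\Delta_B+n-1)+\binom{n-1}{r-1}\ell^{-2}\partial_z^2 .
\]
Comparison with the hemisphere and with the whole sphere shows that the Dirichlet eigenvalues of $B$ satisfy $\lambda_1<n-1<\lambda_2$. So $L_\ell$ is invertible on functions independent of $z$. This gives solutions $u_\e(\omega)$ for small $\e$, independent of $\ell$, with $u_0=0$.

There is also a value $\ell_0$ for which $\ker L_{\ell_0}$ is spanned by $\phi=\phi_1(\omega)\cos z$, where $\phi_1$ is the first eigenfunction. For $v$ orthogonal to $\phi$, the expression
\[
s^{-1}\Psi\bigl(u_\e+s(\phi+v),\ell,\e\bigr)
\]
extends smoothly to $s=0$ and vanishes at $(v,\ell,s,\e)=(0,\ell_0,0,0)$. Its derivative in $(v,\ell)$ there is invertible, because $\partial_\ell L_\ell\phi$ is a nonzero multiple of $\phi$. The implicit function theorem gives zeros $v(s,\e)$, $\ell(s,\e)$.

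Fix a small $s\neq0$. By continuity, $1/(\e\ell(s,\e))$ is an integer for arbitrarily small $\e>0$. For these values the image under $\Phi_\e$ closes up to an embedded copy of $B\times\mathbb S^1$ with $H_r=(n-r)/n$, smooth by elliptic regularity. Its boundary lies in $P=\{x_n=0\}$, and the $\tau_i$ tend to those of a round cylinder as $\e\to0$. Every reflection $\zeta\mapsto2\zeta_0-\zeta$ preserves the boundary. They cannot all preserve the hypersurface, since $u$ depends on $z$.
\end{proof}

\section{Symmetry in hyperbolic space}
We call $\Sigma\subset P\subset\Hn$ \emph{horoconvex} if $D$ is an intersection of horoballs of $P$. As is well known, this amounts to $\tau_i\geq1$.

\begin{theorem}\label{symH}
An $H_r$-hypersurface of $\Hn$, $2\leq r\leq n$, with horoconvex boundary $\Sigma$ inherits the reflection in every mirror of $\Sigma$.
\end{theorem}
\begin{proof}
In the hyperboloid model let the mirror be $Q=\{x_1=0\}$. The curves $x(s)=(R\cosh s,R\sinh s,y)$, with $R^2=1+|y|^2$, foliate $\Hn$. The level sets of $s$ are hyperplanes orthogonal to $P$, and the reflection in $\{s=c\}$ is $s\mapsto2c-s$. A horoball has the form $\{-\g x\xi\leq1\}$ with $\xi$ null and future pointing. Since $\xi_0\geq|\xi_1|$, the function $-\g{x(s)}\xi$ is convex in $s$. So each curve meets $D$ in an interval centered at $s=0$, or not at all. For large $L$ the families $\{\pm s\geq(1-t)L\}$ are therefore admissible, and Proposition \ref{principle} applies.
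\end{proof}

A convex domain of $\mathbb H^n$ may consist of two lobes joined by a narrow neck, a feature exploited in \cite{BCN} for the fundamental gap. Our counterexample places a small cap over one lobe and a large cap over the other. We build it near infinity, where hypersurfaces correspond to conformal metrics (compare \cite{EGM}) and the equation becomes that of constant scalar curvature. That equation is solved by a connected sum, in the spirit of \cite{MPU}.

Let $\mathbb S^n_+=\{\omega\in\mathbb S^n:\omega_{n+1}\geq0\}$. The metric $w^{-2}g_{\mathbb S^n}$ has scalar curvature $n(n-1)\mathcal Y(w)$, where
\[
\mathcal Y(w)=\tfrac2nw\Delta w+w^2-|\nabla w|^2 .
\]

\begin{lemma}\label{yamabe}
There is a smooth $w>0$ on $\mathbb S^n_+$ with $\mathcal Y(w)=1$ which is even in $\omega_1$ on the boundary but not on $\mathbb S^n_+$, and at which the linearized Dirichlet problem is invertible.
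\end{lemma}
\begin{proof}
Write $\omega=(\tanh s,\theta/\cosh s)$, with $(s,\theta)$ in the cylinder $\mathcal C=\R\times\mathbb S^{n-1}_+$. Put $e^{-u}=w\cosh s$ and $k=(n-2)/2$. The metric is then $e^{2u}g_{\mathcal C}$, and the equation reads
\begin{equation}\label{cyl}
\Delta u+k|\nabla u|^2-k+\tfrac n2e^{2u}=0 .
\end{equation}
The functions $w=2\pm\sqrt3\,\omega_{n+1}$ give the solutions
\[
u_\pm=-\log\bigl(2\cosh s\pm\sqrt3\,\theta_n\bigr),
\]
which agree on $\partial\mathcal C$. Their metrics are those of the geodesic balls of radii $\pi/6$ and $5\pi/6$ in $\mathbb S^n$. Equation \eqref{cyl} without its last term is solved by
\[
u_0=k^{-1}\log(2\cosh ks)\quad(n\geq3),\qquad u_0=\log(2\cosh s+2\theta_2)\quad(n=2).
\]
As $|s|\to\infty$, both $u_\pm+|s|$ and $u_0-|s|$ tend to zero with all derivatives. For large $R$ define
\[
u_R=u_0-R\quad\text{for }|s|\leq R/2,\qquad u_R=u_\pm(s\mp R,\theta)\quad\text{for }\pm s\geq R/2+1,
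\]
and interpolate with a fixed cutoff function of $|s|-R/2$. Then $u_R$ is even in $s$ on $\partial\mathcal C$, and its error in \eqref{cyl} tends to zero in $C^{0,\alpha}(\mathcal C)$. Here H\"older spaces consist of bounded functions, and $C_0^{2,\alpha}$ indicates zero boundary values.

We claim that the linearization
\[
L_R=\Delta+2k\g{\nabla u_R}{\nabla\,\cdot\,}+ne^{2u_R}:C_0^{2,\alpha}(\mathcal C)\to C^{0,\alpha}(\mathcal C)
\]
has a uniformly bounded inverse for large $R$. There are two kinds of model operator.

The first is $\Delta+b(s)\partial_s$, with $b$ and $b'$ bounded. Let $\beta(\theta)\geq1$ solve $\Delta\beta=-1$ on $\mathbb S^{n-1}_+$ with boundary value $1$. For small $\gamma>0$, $\beta\cosh\gamma s$ is a supersolution tending to infinity, so the operator is injective. Exhausting $\mathcal C$ with $\beta$ as a barrier shows that it is surjective.

The second is the linearization at $u_\pm$. It is a positive multiple of the operator $\Delta+n$ of the corresponding geodesic ball. A bounded element of its kernel extends across the two boundary points $s=\pm\infty$, since points are removable for bounded solutions. But $n$ is not a Dirichlet eigenvalue of the ball: the first eigenvalue equals $n$ only for a hemisphere, and the second exceeds that of $\mathbb S^n$, which is $n$. So this operator is injective too.

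Suppose that $R_j\to\infty$, $\|\phi_j\|_\infty=1$ and $L_{R_j}\phi_j\to0$ in $C^{0,\alpha}$. Translate in $s$ so that $|\phi_j|\geq1/2$ somewhere on $\{s=0\}$. By the Schauder estimates, a subsequence converges to a nonzero bounded element of the kernel of a translated model operator, which is impossible. Hence $\|\phi\|_{2,\alpha}\leq C\|L_R\phi\|_{0,\alpha}$ for large $R$. Also $L_R$ has index zero, being a compact perturbation of $\Delta-2k\tanh s\,\partial_s$. This proves the claim.

The nonlinear remainder is uniformly quadratic. So the contraction principle gives a solution $u=u_R+\phi_R$ of \eqref{cyl} with invertible linearization, where $\phi_R\to0$ in $C^{2,\alpha}_0$. It is not even, because
\[
u(R,\theta)-u(-R,\theta)\longrightarrow u_+(0,\theta)-u_-(0,\theta)\not\equiv0 .
\]
Fix a large $R$. Near the poles $s=\pm\infty$, the function $e^{-u_R}/\cosh s$ is positive and affine in $\omega$. So $w=e^{-u}/\cosh s$ is bounded above and away from zero, and has smooth even boundary values. The bounded function $w^{-k}$ (or $\log w$ if $n=2$) solves an equation $\Delta v=f(v)$ with $f$ smooth. Hence the poles are removable and $w$ is smooth. Finally, if $\dot w$ is in the Dirichlet kernel of the linearization of $\mathcal Y$, then $\dot w/w$ is a bounded element of the kernel on $\mathcal C$, so it vanishes.
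\end{proof}

\begin{theorem}\label{exH}
Let $n\geq2$, $1\leq r\leq n$ and $\delta>0$. There is an embedded disc $M^n\subset\Hn$ with constant $H_r>1$ and boundary $\Sigma\subset P$ such that all principal curvatures of $M$ and of $\Sigma\subset P$ lie in $(1-\delta,1+\delta)$, and $M$ is not symmetric in some mirror of $\Sigma$.
\end{theorem}
\begin{proof}
In the Poincar\'e ball consider the radial graph $\omega\mapsto e^{-\e w(\omega)}\omega$ over $\mathbb S^n_+$. With $q^2=1+\e^2|\nabla w|^2$, its shape operator for the inner normal is
\begin{align*}
A&=q^{-1}\Bigl(\cosh(\e w)I+\e\sinh(\e w)\bigl(I-\e^2q^{-2}\nabla w\otimes\nabla w\bigr)\nabla^2w\Bigr)\\
&=I+\e^2\Bigl(w\nabla^2w+\tfrac12(w^2-|\nabla w|^2)I\Bigr)+O(\e^4).
\end{align*}
Thus $2(H_r-1)/(r\e^2)$ is a smooth function of $(\e,w)\in\R\times C^{2,\alpha}$ with values in $C^{0,\alpha}$, and it equals $\mathcal Y(w)$ at $\e=0$. Take $w$ from Lemma \ref{yamabe}. The implicit function theorem gives $w_\e\to w$, with the same boundary values, whose graphs have $H_r=1+r\e^2/2$. They are smooth by elliptic regularity.

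The boundary is a radial graph over $\mathbb S^{n-1}$ in $P=\{x_{n+1}=0\}$, and $\{x_1=0\}$ is a mirror of it. The formula for $A$, in dimensions $n$ and $n-1$, shows that all principal curvatures are $1+O(\e^2)$. For small $\e>0$ the function $w_\e$ is not even, so $M$ is not symmetric.
\end{proof}

\section{Symmetry in the sphere}
In $\Sn$ every hyperplane orthogonal to $P$ may meet $M$. As in \cite[Section 11]{ALM}, we therefore begin by turning $\partial\OO$ about $P\cap\partial\OO$. We then move to a hemisphere adapted to $\Sigma$.

\begin{theorem}\label{symS}
An $H_r$-hypersurface of an open hemisphere of $\Sn$, $2\leq r\leq n$, with convex boundary $\Sigma$ inherits the reflection in every mirror of $\Sigma$.
\end{theorem}
\begin{proof}
Let $\OO=\{\g xa>0\}$ and $P=\{\g xe=0\}$, with $a$ and $e$ unit vectors. Write $a=\cos\alpha\,a_0+\sin\alpha\,e$, where $a_0\in P$ and $|\alpha|<\pi/2$. Then $\g x{a_0}>0$ on $D$. Let $a_1$ be the normalization of the point nearest to the origin in the convex hull of $D$ in $\R^{n+2}$. Then $\g x{a_1}>0$ on $D$, and $a_1\in D$ by convexity. Every isometry preserving $\Sigma$ preserves $D$, and so fixes $a_1$. In particular, either unit normal $\xi$ of a given mirror $Q$ is orthogonal to $a_1$ and $e$.

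Put $E_t=\{\g x{b_t}\leq0\}$, where $b_t$ runs along the shortest arcs from $a$ to $a_0$, from $a_0$ to $a_1$, and from $a_1$ to $\xi$, the first arc ending at $t_0$. By Proposition \ref{principle}, it suffices to show that this family is admissible. Condition (i) holds because $F(W)\subset\OO$, and (iv) holds because $\g{a_1}{b_t}>0$ for $t<1$. On the first two arcs $E_t\cap D=\emptyset$, and on the last two $Q_t\perp P$.

On the first arc $b_t=\cos\beta\,a_0+\sin\beta\,e$, with $\beta$ between $\alpha$ and $0$. For $x\in D$,
\[
\g{\sigma_t(x)}a=-\g x{a_0}\cos(\alpha-2\beta)<0,
\]
which gives (ii).

On the last arc $b_t=\cos\phi\,a_1+\sin\phi\,\xi$, with $0\leq\phi\leq\pi/2$. Write $x\in D\cap E_t$ as
\[
x(\theta)=R(\cos\theta\,a_1-\sin\theta\,\xi)+y,\qquad R>0,\quad y\perp a_1,\xi,\quad \pi/2-\phi\leq\theta<\pi/2 .
\]
Then $\sigma_t(x)=x(\theta')$, where $\theta'=\pi-2\phi-\theta\in[-\theta,\theta]$. This point is a convex combination of $x(\theta)$ and $x(-\theta)$, plus the nonnegative multiple $R(\cos\theta'-\cos\theta)a_1$ of $a_1$. All three points belong to $D$, and the cone over $D$ is convex. So $\sigma_t(x)\in D$, which gives (iii).
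\end{proof}

\begin{theorem}\label{exS}
Theorem \ref{exR} also holds with an open hemisphere of $\Sn$ in place of $\Rn$.
\end{theorem}
\begin{proof}
Replace $\Phi_\e$ by
\[
\bigl(1+\tfrac12\e^2|x|^2\bigr)^{-1/2}\Bigl(\bigl(\e^{-1}+\tfrac{x_1}{\sqrt2}\bigr)e^{i\e\zeta},\ \e^{-1}-\tfrac{x_1}{\sqrt2},\ x_2,\dots,x_n\Bigr).
\]
This map takes values in an open hemisphere of the sphere of radius $\sqrt2/\e$, and sends $\{x_n=0\}$ into a hyperplane. The induced metric is invariant under translations and reflections of $\zeta$, is smooth in $\e$, and equals $|dx|^2+d\zeta^2$ at $\e=0$. So the same proof applies. The inequality $\tau_i\geq-\delta H_r^{1/r}$ is unchanged when we rescale to the unit sphere.
\end{proof}

Finally, round boundaries are a special case in each geometry.

\begin{corollary}
An $H_r$-hypersurface of $\OO$, $2\leq r\leq n$, bounded by a geodesic sphere of $P$ is an embedded totally umbilical cap.
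\end{corollary}
\begin{proof}
By the three symmetry theorems, $O(n)$ acts on $M$ and $\psi$ is equivariant. The fixed set of $O(n-1)$ contains an arc joining two antipodal points of $\Sigma$, and the image of this arc crosses the axis. Up to the first crossing, let $\varrho$ be the radius of the orbits, $\lambda$ the principal curvature along them, and $\mu$ the remaining one. Then $nH_r=(n-r)\lambda^r+r\lambda^{r-1}\mu$, and the Codazzi equation gives $\varrho\lambda'=(\mu-\lambda)\varrho'$. Hence $\varrho^n(\lambda^r-H_r)$ is constant, and it vanishes at the axis. So $\lambda=\mu$ on an open set. By analyticity of solutions of elliptic equations, $\psi(M)$ lies in a complete totally umbilical hypersurface. Lemma \ref{cover}, applied to that hypersurface, ends the proof.
\end{proof}

\end{document}
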